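\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\le{\leqslant}\def\ge{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathscr A}
\newcommand{\grM}{\mathfrak M}
\newcommand{\grm}{\mathfrak m}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title[A prime and $k$-th powers]{Sums of a prime and $k$-th powers:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11P55, 11P05, 11P32}
\keywords{Circle method, smooth Weyl sums, primes.}

\begin{abstract}
Br\"udern and Wooley proved that the number of ways of writing a large integer as a prime
plus $s$ positive $k$-th powers is at least of the conjectured order when $s\ge ck+4$, where
$c=2.134693\ldots$. We give a short proof that treats all $k\ge 2$ at once and needs only
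$s\ge ck+2$.
\end{abstract}
\maketitle

\section{Introduction}
Among the problems that Hardy and Littlewood \cite{HL} raised in 1923 is that of counting
the solutions of
\begin{equation}\label{1.1}
n=p+x_1^k+\ldots+x_s^k
\end{equation}
with $p$ prime and $x_1,\ldots,x_s\in\mathbb N$. Write $r_{k,s}(n)$ for their number. If
Schwarz's inequality is used to separate the prime from the powers, then Wooley's mean value
theorem \cite{W92,W93} yields the expected lower bound for $r_{k,s}(n)$ with about
$\frac12k\log k$ powers. Br\"udern and Wooley \cite[Theorem 1.1]{PN} showed that $ck+4$ powers
are enough, where $c=2.134693\ldots$ is the root exceeding $1$ of
\begin{equation}\label{1.2}
2c=2+\log(5c-1).
\end{equation}
Linear bounds have since been found in Waring's problem itself \cite{CD,Dav}. For large $k$
the sharp moment estimates in those papers have order above $6k$, so that Schwarz's inequality
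would still consume more than $3k$ powers. We make no use of them. Our purpose is to prove
the theorem of Br\"udern and Wooley by a simpler argument, which happens to save two variables.

\begin{theorem}\label{thm}
Suppose that $k$ and $s$ are natural numbers with $s\ge ck+2$. Then for all large $n$ one
has $r_{k,s}(n)\gg n^{s/k}/\log n$.
\end{theorem}

As in \cite{PN}, the substantial inputs are Wooley's mean value theorem and the estimates of
Vinogradov and Siegel--Walfisz for primes. The proof in \cite{PN} evaluates a smooth Weyl sum
on narrow major arcs and removes the other arcs by three pruning arguments. An optimisation then
settles $k\ge17$, and smaller $k$ are referred to tables of exponents and to earlier results.

We compare the primes with the integers coprime to a large fixed number $W$. For this
periodic set, the analogue of \eqref{1.1} is a question about congruences. The error in the
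comparison is bounded by H\"older's inequality, with the same pair of exponents on the whole
circle. A single even moment of the smooth Weyl sum is therefore all that matters. We need no
pointwise bound or asymptotic formula for this sum, no singular integral, no level sets and no
tables.

The ideas have the following sources. The principle that a major arc moment can be rescaled
to a complete moment of a shorter sum is due to Liu and Zhao \cite{LZ} and to Br\"udern and
Wooley. Our Lemma \ref{large} is a case of \cite[Lemma 2.3]{PN} and \cite[Theorem 4.2]{WP}.
What we supply is a brief proof of it, by a weighted count on the fibres of
$\alpha\mapsto m^k\alpha$. These fibres also play a leading part in the work of Chow and
Dietmann \cite{CD}. At small heights we use the duality argument of Tomas and Stein, which was
applied to squares by Bourgain \cite{Bou}; see \cite{HH} for higher powers, and \cite{MA} for
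a stronger estimate for smooth Weyl sums obtained by a longer route. That H\"older's inequality
can replace an analysis of large values was observed, for a related problem, in
\cite[\S7]{SQ}. Finally, the periodic model is that of Cram\'er and Granville \cite{Gra}, and its
use in Fourier analysis is familiar from \cite{Gre,TT}.

Section 2 contains the mean value estimates and Section 3 the model for the primes. They are
combined in Section 4, where we also recover the conditional result \cite[Theorem 1.3]{PN}.

\section{Mean values over major arcs}
Fix $k\ge2$ and $s\ge3$. In this section we also fix an even integer $u$ and a number
$\delta\in(0,1)$ with
\begin{equation}\label{2.1}
u\ge\max\{10,2k+4\}\quad\text{and}\quad u>k(1-\delta-\log\delta).
\end{equation}
Let $\eta>0$ be sufficiently small in terms of these parameters, let $n$ be large, and put
\[
P=(n/(2s))^{1/k},\qquad R=P^\eta,\qquad L=\log n.
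\]
Implicit constants may depend on the fixed parameters, including $\eta$, and on an arbitrarily
small $\eps>0$. We write $\T=\mathbb R/\mathbb Z$ and $e(\alpha)=\mathrm e^{2\pi i\alpha}$,
and $\tau$ denotes the divisor function.

An integer is \emph{$R$-smooth} if it has no prime factor exceeding $R$. Let $\A$ be the set
of $R$-smooth integers in $(P/2,P]$. By Dickman's theorem, $|\A|\gg P$. Define
\[
f(\alpha)=\sum_{x\in\A}e(\alpha x^k),\qquad F(\alpha)=\sum_{1\le x\le P}e(\alpha x^k).
\]
For $Q\ge1$, let $\grM(Q)$ be the set of $\alpha\in\T$ such that $\|q\alpha\|\le Q/n$ for some
natural number $q\le Q$, and let $\grm(Q)=\T\setminus\grM(Q)$. On $\grM(Q)$ we take
$q=q(\alpha)$ to be the least such number, and write
\[
\alpha=a/q+\beta,\qquad 1\le a\le q,\qquad (a,q)=1,\qquad |\beta|\le Q/(qn).
\]
The measure of $\grM(Q)$ is at most $2Q^2/n$, and $\grM(\sqrt n)=\T$ by Dirichlet's theorem.

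We quote two mean values. Let $\delta_u$ be the positive solution of
$\delta_u+\log\delta_u=1-u/k$. For $k\ge4$, Wooley's theorem \cite[Theorem 2.1]{W93} states
that for each $\eps>0$ there is an $\eta_0>0$ such that the equation
\[
y_1^k+\ldots+y_{u/2}^k=y_{u/2+1}^k+\ldots+y_u^k
\]
has $O(Y^{u-k+k\delta_u+\eps})$ solutions in $Y^{\eta_0}$-smooth natural numbers $y_i\le Y$.
For $k=2,3$ we have $u\ge2^k$, and Hua's lemma \cite[Lemma 2.5]{V} gives a stronger bound. Now
$\delta_u<\delta$ by \eqref{2.1}. Hence there are numbers $\Delta\in(0,k\delta)$ and $\eta_0>0$
such that, uniformly for all sets $\mathscr B$ of $Y^{\eta_0}$-smooth integers in $[1,Y]$,
\begin{equation}\label{2.2}
\int_\T\Bigl|\sum_{y\in\mathscr B}e(\gamma y^k)\Bigr|^u\dd\gamma\ll Y^{u-k+\Delta}.
\end{equation}

The second is the classical major arc estimate
\begin{equation}\label{2.3}
\int_{\grM(P)}|F(\alpha)|^t\dd\alpha\ll P^{t-k}\qquad(t\ge\max\{5,k+2\}).
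\end{equation}
We recall the reason. By \cite[Theorem 4.1 and Lemmata 2.8, 4.3--4.5]{V}, on $\grM(P)$ one has
$F(\alpha)\ll\kappa(q)P(1+P^k|\beta|)^{-1/k}+P^{1/2+\eps}$. Here $\kappa$ is multiplicative, with
$\kappa(p^{jk+1})=kp^{-j-1/2}$ and $\kappa(p^{jk+l})=p^{-j-1}$ for $j\ge0$ and $2\le l\le k$.
Since $\sum_q q\kappa(q)^t=\prod_p(1+O(p^{-3/2}))$ converges, \eqref{2.3} follows by
integration.

On arcs of small height, duality transfers \eqref{2.3} from $F$ to $f$. Smoothness plays no
part in this.

\begin{lemma}\label{small}
One has
\[
\int_{\grM(P^{1/3})}|f(\alpha)|^u\dd\alpha\ll P^{u-k}.
\]
\end{lemma}

\begin{proof}
Call the integral $I$. Let $h=\overline f|f|^{u-2}$ on $\grM(P^{1/3})$ and $h=0$ elsewhere, so
that $I=\sum_{x\in\A}\int_\T h(\alpha)e(\alpha x^k)\dd\alpha$. We apply Cauchy's inequality and
extend the sum to all $x\le P$, obtaining
\[
I^2\le P\int_\T\int_\T h(\alpha)\overline{h(\alpha')}F(\alpha-\alpha')\dd\alpha\dd\alpha'.
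\]
Since $\|qq'(\alpha-\alpha')\|\le q'\|q\alpha\|+q\|q'\alpha'\|$, the integrand vanishes unless
$\alpha-\alpha'$ lies in $\grM(2P^{2/3})\subseteq\grM(P)$. Young's convolution inequality, with
exponents $u/(u-1)$, $u/(u-1)$ and $u/2$, therefore gives
\[
I^2\le PI^{2-2/u}\Bigl(\int_{\grM(P)}|F(\alpha)|^{u/2}\dd\alpha\Bigr)^{2/u}.
\]
By \eqref{2.1} we may take $t=u/2$ in \eqref{2.3}, and so $I\ll P^{u/2}P^{u/2-k}$.
\end{proof}

For greater heights we use the fact that multiplication by an integer $N$ of moderate size
is almost injective on $\grM(Q)$. The only obstruction comes from common factors of $q$ and
$N$, and a weight compensates for these.

\begin{lemma}\label{fibre}
Let $N\in\mathbb N$ satisfy $2NQ^2<n$. Then for every measurable $H:\T\to[0,\infty)$ one has
\[
\int_{\grM(Q)}\frac{H(N\alpha)}{(q,N)}\dd\alpha\le\frac{\tau(N)}N\int_\T H(\gamma)\dd\gamma.
\]
\end{lemma}

\begin{proof}
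On substituting $\gamma=N\alpha$, we see that it suffices to bound by $\tau(N)$ the sum of
$1/(q,N)$ over each fibre $\{\alpha\in\grM(Q):N\alpha=\gamma\}$. If $a/q+\beta$ and
$a'/q'+\beta'$ lie in the same fibre, then $qq'N(\beta-\beta')$ is an integer of modulus at most
$NQ(q+q')/n<1$, whence $\beta=\beta'$. Thus $Na/q$ is constant modulo $1$ on the fibre, say
equal to $b/r$ in lowest terms. A point of the fibre with $(q,N)=d$ then has $q=dr$ and
$a(N/d)\equiv b\pmod r$, where $(N/d,r)=1$. There are at most $d$ such points, so each divisor
$d$ of $N$ contributes at most $1$.
\end{proof}

\begin{lemma}\label{large}
Uniformly for $Q\ge P^{1/3}$, one has
\[
\int_{\grM(Q)}|f(\alpha)|^u\dd\alpha\ll P^{u-k}Q^{2\delta}.
\]
\end{lemma}

\begin{proof}
Put $M=\frac12PQ^{-2/k}$. If $M<1$, then $P^\Delta\ll Q^{2\delta}$, and \eqref{2.2} with $Y=P$
suffices. Suppose that $M\ge1$. Write each $x\in\A$ as $my$, where $m$ is the largest divisor of
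$x$ not exceeding $M$. As $x>M$, the cofactor $y$ has a prime factor $p\le R$, and $mp>M$ by
maximality. Hence
\[
f(\alpha)=\sum_{M/R<m\le M}f_m(m^k\alpha),\qquad
f_m(\gamma)=\sum_{y\in\mathscr B_m}e(\gamma y^k),
\]
for certain sets $\mathscr B_m$ of $R$-smooth integers in $[1,P/m]$. Since
$P/m\ge P^{2/(3k)}$ and $\eta$ is small, \eqref{2.2} applies to $f_m$ with $Y=P/m$.

Let $\alpha\in\grM(Q)$. We have $(q,m^k)\le(q,m)^k\le(q,m)^{u-1}$ and
$\sum_{m\le M}(q,m)\le\tau(q)M$. H\"older's inequality thus shows that
\begin{align*}
|f(\alpha)|^u&\le\Bigl(\sum_m(q,m^k)^{1/(u-1)}\Bigr)^{u-1}
\sum_m\frac{|f_m(m^k\alpha)|^u}{(q,m^k)}\\
&\le(\tau(q)M)^{u-1}\sum_m\frac{|f_m(m^k\alpha)|^u}{(q,m^k)}.
\end{align*}
As $2M^kQ^2<n$, we may integrate by means of Lemma \ref{fibre} with $N=m^k$. By the divisor
bound and \eqref{2.2},
\[
\int_{\grM(Q)}|f(\alpha)|^u\dd\alpha
\ll P^\eps M^{u-1}\sum_{M/R<m\le M}m^{-k}(P/m)^{u-k+\Delta}
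\ll P^{u-k+\eps}R^{u+\Delta}Q^{2\Delta/k}.
\]
Finally, $\Delta<k\delta$ and $Q\ge P^{1/3}$, so that $P^\eps R^{u+\Delta}\le Q^{2\delta-2\Delta/k}$
when $\eps$ and $\eta$ are small enough.
\end{proof}

\section{A model for the primes}
Let $z\ge2$ be a constant, to be chosen after $\eta$, and let $W$ be the product of the primes
$p\le z$. Implicit constants are independent of $z$ unless a subscript says otherwise, and
$o(\cdot)$ refers to $n\to\infty$ with $z$ fixed. Put
\[
g(\alpha)=\sum_{p\le n}e(\alpha p)\log p,\qquad
g^*(\alpha)=\frac W{\phi(W)}\sum_{\substack{1\le m\le n\\(m,W)=1}}e(\alpha m),\qquad D=g-g^*.
\]
We first count the solutions of \eqref{1.1} with the model in place of the primes.

\begin{lemma}\label{main}
There is a number $C>0$, independent of $z$, such that whenever $n$ is large in terms of $z$,
one has
\[
\int_\T g^*(\alpha)f(\alpha)^se(-\alpha n)\dd\alpha\ge CP^s.
\]
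\end{lemma}

\begin{proof}
Since $sP^k=n/2$, the integral is $W/\phi(W)$ times the number of $\mathbf x\in\A^s$ for which
$n-x_1^k-\ldots-x_s^k$ is coprime to $W$.

The set $\A$ is equidistributed modulo $W$. Indeed, its indicator function on $(P/2,P]$ is
$\sum\mu(d)$, summed over the divisors $d$ of $x$ that have no prime factor $p\le R$. Once
$R\ge z$, such a number $d$ is coprime to $W$, and so has $P/(2dW)+O(1)$ multiples in $(P/2,P]$
in each class modulo $W$. There are only $o(P)$ such numbers $d\le P$, because $R\to\infty$.
Each class therefore contains $|\A|/W+o(P)$ elements of $\A$.

By the Chinese remainder theorem, the integral is now seen to be
\[
|\A|^s\prod_{p\le z}\chi_p+o(P^s),\qquad\text{where}\quad\chi_p=\frac{1-p^{-s}N_p}{1-p^{-1}},
\]
and $N_p$ counts the solutions of $x_1^k+\ldots+x_s^k\equiv n\pmod p$. The left side of this
congruence takes both the values $0$ and $1$, so $N_p<p^s$ and $\chi_p\ge p^{-s}$. Further,
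$|\sum_{x=1}^pe(ax^k/p)|\le k\sqrt p$ when $p\nmid a$, by \cite[Lemma 4.3]{V}. Orthogonality
gives $|p^{-s}N_p-p^{-1}|\le k^sp^{-s/2}$, whence $\chi_p=1+O(p^{-3/2})$. The product is thus
bounded away from zero, uniformly in $n$ and $z$. It remains to recall that $|\A|\gg P$.
\end{proof}

Next we show that $D$ is small in every moment beyond the second. Write
$V(\beta)=\sum_{m=1}^ne(\beta m)$, so that $|V(\beta)|\le\min\{n,\|\beta\|^{-1}\}$. Let
$(a,q)=1$. Vinogradov's estimate \cite[Theorem 3.1]{V} is
\begin{equation}\label{3.1}
g(a/q+\beta)\ll L^4\bigl(nq^{-1/2}+n^{4/5}+(nq)^{1/2}\bigr)\qquad(q\le n,\ |\beta|\le q^{-2}).
\end{equation}
For any fixed $B>0$, the Siegel--Walfisz theorem gives \cite[Lemma 3.1]{V}
\begin{equation}\label{3.2}
g(a/q+\beta)=\frac{\mu(q)}{\phi(q)}V(\beta)+O(nL^{-B})\qquad(q\le L^B,\ |\beta|\le L^B/n).
\end{equation}

\begin{lemma}\label{error}
Fix a real number $v>2$. Then, uniformly for $1\le Q\le\sqrt n$,
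\begin{equation}\label{3.3}
\int_{\grm(Q)}|D(\alpha)|^v\dd\alpha\ll_z n^{v-1}L^{4v}Q^{-2(v-2)/5}.
\end{equation}
Moreover,
\begin{equation}\label{3.4}
\lim_{z\to\infty}\limsup_{n\to\infty}\,n^{1-v}\int_\T|D(\alpha)|^v\dd\alpha=0.
\end{equation}
\end{lemma}

\begin{proof}
In terms of Ramanujan's sum $c_p(m)$, the coefficient of $e(\alpha m)$ in $g^*$ is
$\prod_{p\le z}(1-c_p(m)/(p-1))$. On multiplying out, we find that
\begin{equation}\label{3.5}
g^*(\alpha)=\sum_{r\mid W}\frac{\mu(r)}{\phi(r)}\sum_{\substack{b=1\\(b,r)=1}}^rV(\alpha-b/r).
\end{equation}

Let $\alpha\in\grm(Q)$. Dirichlet's theorem supplies coprime $a$ and $q$ with $q\le n/Q$ and
$|q\alpha-a|\le Q/n$, and necessarily $q>Q$. By \eqref{3.1},
\begin{equation}\label{3.6}
g(\alpha)\ll L^4(nQ^{-1/2}+n^{4/5})\ll nL^4Q^{-2/5}.
\end{equation}
Also $g^*(\alpha)\ll_z n/Q$. This is trivial for $Q<W$, and otherwise it follows from
\eqref{3.5}, where $\|\alpha-b/r\|>Q/(Wn)$ in every term. Parseval's identity gives
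$\int_\T|D|^2\ll_z nL^2$, and \eqref{3.3} follows on estimating $|D|^{v-2}$ pointwise.

Now fix $B>10v/(v-2)$. By \eqref{3.3}, the set $\grm(L^B)$ contributes $o(n^{v-1})$ to the
integral in \eqref{3.4}. Let $\alpha=a/q+\beta\in\grM(L^B)$. The terms of \eqref{3.5} with
$b/r\ne a/q$ have $\|\alpha-b/r\|\ge1/(2qW)$, and so they total $O_z(L^B)$. A term with
$b/r=a/q$ occurs just when $q\mid W$, and it then equals the main term in \eqref{3.2}. Every
squarefree $q\le z$ divides $W$, and therefore
\[
|D(\alpha)|\le\mathbf 1_{q>z}\,|V(\beta)|/\phi(q)+O_z(nL^{-B}).
\]
Since $\int_\T|V|^v\le n^{v-2}\int_\T|V|^2=n^{v-1}$, we deduce that
\[
n^{1-v}\int_{\grM(L^B)}|D(\alpha)|^v\dd\alpha\le2^v\sum_{q>z}\phi(q)^{1-v}+O_z(L^{(2-v)B}).
\]
As $v>2$, the sum is the tail of a convergent series, and \eqref{3.4} follows.
\end{proof}

\section{The theorem}
It remains to choose $u$ and $\delta$, and to apply H\"older's inequality.

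\begin{proof}[Proof of Theorem {\rm\ref{thm}}]
When $k=1$, each prime $p\le n/2$ gives rise to $\gg n^{s-1}$ solutions of \eqref{1.1}, which
is enough. Suppose that $k\ge2$, so that $s\ge7$. Put
\[
\delta=1/(5c-1),\qquad\lambda=2-5\delta=1.483\ldots,
\]
and let $u$ be the largest even integer less than $\lambda s$. By \eqref{1.2} and the relation
$5c\delta=1+\delta$, we have $1-\delta-\log\delta=2c-1-\delta=\lambda c$. Hence
\[
u\ge\lambda s-2>\lambda(s-2)\ge\lambda ck=k(1-\delta-\log\delta).
\]
In particular $u>3k\ge2k+2$, so $u\ge2k+4$. From $s\ge7$ we also get $u\ge10$ and $s<u<2s$.
Thus \eqref{2.1} holds, and the exponent $v=u/(u-s)$ exceeds $2$. We fix $\eta$ as in Section 2.

By orthogonality and Lemma \ref{main},
\begin{equation}\label{4.1}
r_{k,s}(n)\log n\ge\int_\T g(\alpha)f(\alpha)^se(-\alpha n)\dd\alpha
\ge CP^s-\int_\T|Df^s|\dd\alpha.
\end{equation}
Since $1/v+s/u=1$ and $n=2sP^k$, H\"older's inequality shows that for measurable
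$\mathfrak B\subseteq\T$,
\begin{equation}\label{4.2}
\int_{\mathfrak B}|Df^s|\dd\alpha\ll P^s
\Bigl(n^{1-v}\int_{\mathfrak B}|D|^v\dd\alpha\Bigr)^{1/v}
\Bigl(P^{k-u}\int_{\mathfrak B}|f|^u\dd\alpha\Bigr)^{s/u}.
\end{equation}

First take $\mathfrak B=\grM(P^{1/3})$. By Lemma \ref{small}, the last factor in \eqref{4.2} is
bounded independently of $z$. In view of \eqref{3.4}, we can fix $z$ so that the left side is
at most $\frac12CP^s$ for all large $n$.

The rest of $\T$ is covered by $O(L)$ sets $\mathfrak B=\grM(2Q)\cap\grm(Q)$ with
$P^{1/3}\le Q\le\sqrt n$. For each of these, \eqref{3.3} and Lemma \ref{large} bound the right
side of \eqref{4.2} by $O_z(P^sL^4Q^{-\omega})$, where
\[
\omega=\frac25\Bigl(1-\frac2v\Bigr)-\frac{2\delta s}u=\frac{2(\lambda s-u)}{5u}>0.
\]
Together these sets contribute $o(P^s)$. It now follows from \eqref{4.1} that
$r_{k,s}(n)\log n\ge\frac14CP^s\gg n^{s/k}$ for all large $n$.
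\end{proof}

The same proof gives the conditional theorem of \cite{PN}. Assume the Riemann hypothesis for
Dirichlet $L$-functions. Expansion in characters and partial summation then give the standard
bound $g(a/q+\beta)\ll n/\phi(q)+(nq)^{1/2}L^2$ for $(a,q)=1$, $q\le n$ and $|\beta|\le1/n$.
This applies to the approximation used for \eqref{3.6}, and replaces the exponent $2/5$ by $1/2$
there and in \eqref{3.3}. Let $c'=1.961969\ldots$ be the root exceeding $1$ of
$2c'=2+\log(4c'-1)$, and take $\delta=1/(4c'-1)$ and $\lambda=2-4\delta=1.415\ldots$. If $k\ge3$
and $s\ge c'k+2$, then the number $u$ chosen as above satisfies $u>\lambda c'k>2k+2$, the
conditions \eqref{2.1}, and $s<u<2s$. This time $\omega=(\lambda s-u)/(2u)>0$, and again
$r_{k,s}(n)\gg n^{s/k}/\log n$. Together with Theorem \ref{thm} for $k\le2$, this contains
\cite[Theorem 1.3]{PN}.

\begin{thebibliography}{99}
\bibitem{Bou} J. Bourgain, \emph{On $\Lambda(p)$-subsets of squares}, Israel J. Math.
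\textbf{67} (1989), 291--311.

\bibitem{PN} J. Br\"udern and T. D. Wooley, \emph{Partitio Numerorum: sums of a prime and a
number of $k$-th powers}, arXiv:2211.10387.

\bibitem{WP} J. Br\"udern and T. D. Wooley, \emph{On Waring's problem for larger powers},
J. Reine Angew. Math. \textbf{805} (2023), 115--142.

\bibitem{SQ} J. Br\"udern and T. D. Wooley, \emph{Partitio Numerorum: sums of squares and higher
powers}, arXiv:2402.09537.

\bibitem{MA} J. Br\"udern and T. D. Wooley, \emph{Estimates for smooth Weyl sums on major arcs},
arXiv:2405.18608.

\bibitem{CD} S. Chow and R. Dietmann, \emph{A linear bound in Waring's problem},
arXiv:2611.29821.

\bibitem{Dav} M. Davidson, \emph{Linear bounds and restricted moments in Waring's problem},
arXiv:2611.38306.

\bibitem{Gra} A. Granville, \emph{Harald Cram\'er and the distribution of prime numbers},
Scand. Actuar. J. (1995), no. 1, 12--28.

\bibitem{Gre} B. Green, \emph{Roth's theorem in the primes}, Ann. of Math. (2) \textbf{161}
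(2005), 1609--1636.

\bibitem{HL} G. H. Hardy and J. E. Littlewood, \emph{Some problems of `Partitio Numerorum'; III:
On the expression of a number as a sum of primes}, Acta Math. \textbf{44} (1923), 1--70.

\bibitem{HH} K. Henriot and K. Hughes, \emph{Discrete restriction estimates of epsilon-removal
type for $k$th-powers and $k$-paraboloids}, arXiv:1610.03984.

\bibitem{LZ} J. Liu and L. Zhao, \emph{Representation by sums of unlike powers}, J. Reine Angew.
Math. \textbf{781} (2021), 19--55.

\bibitem{TT} T. Tao and J. Ter\"av\"ainen, \emph{Quantitative bounds for Gowers uniformity of the
M\"obius and von Mangoldt functions}, arXiv:2107.02158.

\bibitem{V} R. C. Vaughan, \emph{The Hardy--Littlewood method}, 2nd ed., Cambridge University
Press, Cambridge, 1997.

\bibitem{W92} T. D. Wooley, \emph{Large improvements in Waring's problem}, Ann. of Math. (2)
\textbf{135} (1992), 131--164.

\bibitem{W93} T. D. Wooley, \emph{The application of a new mean value theorem to the fractional
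parts of polynomials}, Acta Arith. \textbf{65} (1993), 163--179.
\end{thebibliography}
\end{document}
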